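\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\Ev}{\mathcal E}
\newcommand{\ind}{\mathbf 1}

\begin{document}

\title{A short proof of the shape transition under excess self-intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Asselah proved that the cost of an excess $q$-norm of the local times of a
transient simple random walk, and the sites which carry this excess, change at
$q_c(d)=\frac{d}{d-2}$. We give a short and elementary proof. In both regimes,
the upper bound follows from a single estimate of a conditional expectation,
combined with Khas'minskii's lemma.
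\\ \\
{\em Abstract in French:}
Asselah a montr\'e que le co\^ut d'un exc\`es de la norme $q$ des temps locaux
d'une marche simple transiente change de nature en $q_c(d)=\frac{d}{d-2}$. Nous
en donnons une preuve courte, fond\'ee sur l'estimation d'une seule esp\'erance
conditionnelle et sur le lemme de Khas'minskii.
\end{abstract}

{\em Keywords and phrases}: random walk, local times, upper tails, energy
inequality.

{\em AMS subject classification numbers}: 60F10, 60G50, 60J55.

{\em Running head}: A short proof of the shape transition.

\section{Introduction}\label{sec-intro}

Let $\{S(k),\ k\ge0\}$ be the simple random walk on $\Z^d$, with $d\ge3$ and
$S(0)=0$. Fix a real $q>1$. The local times, the $q$-fold self-intersection
local time and its mean are
\[
l_n(z)=\sum_{k=0}^{n-1}\ind_{\{S(k)=z\}},\qquad
\|l_n\|_q^q=\sum_{z\in\Z^d}l_n(z)^q,\qquad
m(n)=E\big[\|l_n\|_q^q\big].
\]
Typically $\|l_n\|_q^q$ grows linearly in $n$ (see Becker and
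K\"onig~\cite{BK}). We study the probability of the event
\[
\Ev_n(\xi)=\big\{\|l_n\|_q^q-m(n)\ge\xi n\big\},\qquad \xi>0.
\]

The work on $q=2$ (see \cite{AC,A08,A09,Chen}) brought out two ways of realizing
this event.
\begin{itemize}
\item Strategy A: return about $(\xi n)^{1/q}$ times to one site. The
logarithmic cost is of order $(\xi n)^{1/q}$.
\item Strategy B: remain up to time $n$ in a box whose side is of order $\rho$,
where $\rho^d=n\xi^{-1/(q-1)}$. The logarithmic cost is of order $n/\rho^2$.
\end{itemize}
Asselah~\cite{A10} showed that B gives the true order of the cost when $q$ is
below $q_c(d)=\frac d{d-2}$, and that A does when $q$ is above $q_c(d)$. Our
purpose is to give a simple proof of his two theorems. We begin with the
{\it sub-critical regime}.

\begin{theorem}\label{theo-sub}
Let $1<q<q_c(d)$ and $\xi_0>0$. There are positive $c_1^\pm$ and $n_0$,
depending only on $q,d,\xi_0$, such that whenever $n\ge n_0$, $\xi\ge\xi_0$ and
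$\Ev_n(\xi)$ is not empty,
\begin{equation}\label{sub-main}
\exp\Big(-c_1^-\xi^{\frac2{d(q-1)}}n^{1-\frac2d}\Big)
\le P\big(\Ev_n(\xi)\big)\le
\exp\Big(-c_1^+\xi^{\frac2{d(q-1)}}n^{1-\frac2d}\Big).
\end{equation}
Furthermore, for every $\xi>0$,
\begin{equation}\label{sub-shape}
\limsup_{A\to\infty}\limsup_{n\to\infty}\frac1{n^{1-2/d}}
\log P\Big(\sum_z\ind_{\{l_n(z)>A\}}l_n(z)^q\ge\xi n\Big)=-\infty.
\end{equation}
\end{theorem}

The counterpart in the {\it super-critical regime} is as follows.

\begin{theorem}\label{theo-super}
Let $q>q_c(d)$ and $\xi_0>0$. There are positive $c_2^\pm$ and $n_0$, depending
only on $q,d,\xi_0$, such that whenever $n\ge n_0$, $\xi\ge\xi_0$ and
$\Ev_n(\xi)$ is not empty,
\begin{equation}\label{super-main}
\exp\big(-c_2^-(\xi n)^{1/q}\big)\le P\big(\Ev_n(\xi)\big)\le
\exp\big(-c_2^+(\xi n)^{1/q}\big).
\end{equation}
Furthermore, for every $\xi>0$,
\begin{equation}\label{super-shape}
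\limsup_{\epsilon\to0}\limsup_{n\to\infty}\frac1{n^{1/q}}
\log P\Big(\sum_z\ind_{\{l_n(z)<\epsilon n^{1/q}\}}l_n(z)^q\ge m(n)+\xi n\Big)
=-\infty.
\end{equation}
\end{theorem}

\begin{remark}
The lower bounds clearly require $\Ev_n(\xi)$ to be non-empty, which forces
$\xi\le n^{q-1}$. Conversely, a path oscillating along one edge has
$\|l_n\|_q^q\ge(n/2)^q$, and $m(n)\le Kn$ for a constant $K$
(Lemma~\ref{lem-mean}). So $\Ev_n(\xi)$ is non-empty for
$\xi\le2^{-q}n^{q-1}-K$, and in particular for fixed $\xi$ and large $n$.
The case $\xi_0=1$ thus gives Theorems~1.1 and~1.2 of \cite{A10}, including the
extension to $\xi$ growing with $n$ in Remark~1.3 there.
\end{remark}

The difficulty lies in the upper bounds; K\"onig~\cite{K} surveys the known
techniques. The proof in \cite{A10} bisects the path repeatedly. At each
generation it splits the intersections of the strands according to level sets
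of the local times, and it bounds the volumes of these sets by a bootstrap.
Several ranges of levels then need separate arguments. A second method, due to
Castell~\cite{C} and developed in \cite{L10,L12,CLM}, projects the walk on a
torus and uses Eisenbaum's isomorphism and Gaussian concentration. These papers
obtain exact constants, but they concern continuous-time walks and deviations
much larger than the mean. To our knowledge, \cite{A10} contains the only proof
at the scale of the mean for general $q$.

We use neither bisection, nor a decomposition into level sets, nor an
isomorphism theorem. All the upper estimates above come from one inequality,
valid for every $q>1$. Let $G_T(z)=E[l_T(z)]$ be the Green function up to time
$T$, and write $x\wedge y=\min(x,y)$.

\begin{proposition}\label{prop-key}
Let $q>1$ and $\xi_0>0$. There is $c_0=c_0(q,d,\xi_0)\in(0,1)$ with the
following property. If $1<r\le q$, $h\ge1$, $\xi\ge\xi_0$, and the positive
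integers $n,T$ satisfy
\begin{equation}\label{key-hyp}
T\le c_0n\qquad\text{and}\qquad
\frac nT\,\|G_T\|_r\le c_0\,h^{1-q/r}(\xi n)^{1/r},
\end{equation}
then
\[
P\big(\|l_n\wedge h\|_q^q\ge m(n)+\xi n\big)\le\exp\Big(-c_0\frac nT\Big).
\]
\end{proposition}

On a first reading one may take $r=q$ and $h=n$, so that $h$ disappears. In the
two theorems, other values are needed only for \eqref{super-shape}.

The idea is to freeze the increasing process $k\mapsto\|l_k\|_q^q$ at the level
$M=m(n)+\xi n$ which it has to reach. Below this level, H\"older's inequality
controls the interaction of the next $T$ steps with the whole past, whatever the
shape of that past. The conditional mean increase over these steps is then at
most $m(T)+CM^{1-1/q}\|G_T\|_q$. This bound is deterministic and holds at every
time. Khas'minskii's lemma, in the form known as the energy inequality,
therefore turns it into an exponential moment bound, and reaching $M$ costs a
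constant for each of the $n/T$ blocks. It remains to take $T$ as small as
\eqref{key-hyp} allows. The transition appears because $\|G_T\|_q$ is bounded
in $T$ for $q>q_c(d)$, and grows like a power of $T$ for $q<q_c(d)$.

The closest earlier idea known to us is that of Asselah and
Schapira~\cite{AS17,AS19}, for downward deviations of the range. They also cut
time into blocks of length $T$ and condition on the past. This produces a random
corrector involving $G_T$, whose tail they estimate through the folding of the
walk. Here the analogous term is bounded by the very functional under study, so
freezing removes the need to estimate its tail. The energy inequality is
classical \cite{Kh,G,Ki}. The two strategies behind the lower bounds, and the
deduction of \eqref{sub-shape} from \eqref{sub-main}, are those of
\cite{AC,A10}. We include proofs of all of these. The only result we quote is
\begin{equation}\label{heat}
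\sup_zP(S(k)=z)\le C_d\,(k+1)^{-d/2}\qquad(k\ge0),
\end{equation}
a standard consequence of the local limit theorem
\cite[Theorem~1.2.1]{Lawler}. We do not revisit the other topics of \cite{A10},
namely the bounds for $\xi\to0$, the asymptotics of the mean and variance, and
the central limit theorem.

Section~\ref{sec-general} proves Proposition~\ref{prop-key}.
Theorems~\ref{theo-sub} and~\ref{theo-super} are deduced in
Sections~\ref{sec-sub} and~\ref{sec-super}. The Appendix contains the energy
inequality.

\section{General considerations ($q>1$)}\label{sec-general}

\subsection{Expectation estimates}

By \eqref{heat} the walk is transient, so $l_\infty(0)$ is a geometric variable
and $K=E[l_\infty(0)^q]$ is finite. Set $\alpha(r)=\frac d2(1-\frac1r)$. This is
an increasing function of $r$, equal to $1$ at $r=q_c(d)$.

\begin{lemma}\label{lem-mean}
For positive integers $n,T$, for $z\in\Z^d$ and for $r>1$,
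\begin{gather}
E[l_T(z)^q]\le KG_T(z),\qquad m(T)\le KT,\label{mean-1}\\
\lceil n/T\rceil\,m(T)\le m(n)+KT,\label{mean-2}\\
\|G_T\|_r\le C_d\sum_{k=1}^Tk^{-\alpha(r)}.\label{green}
\end{gather}
\end{lemma}

\begin{proof}
The strong Markov property at the first visit to $z$ gives
$E[l_T(z)^q]\le K\,P(l_T(z)\ge1)\le KG_T(z)$. Summing over $z$ gives
$m(T)\le KT$.

The interval $[0,n)$ contains $\lceil n/T\rceil-1$ disjoint blocks of length
$T$. Since $(u+v)^q\ge u^q+v^q$ for $u,v\ge0$, we get
$(\lceil n/T\rceil-1)m(T)\le m(n)$, and \eqref{mean-2} follows.

Finally, $p_k=P(S(k)=\cdot\,)$ has total mass one, and $C_d\ge1$, so
$\|p_k\|_r\le\|p_k\|_\infty^{1-1/r}\le C_d(k+1)^{-\alpha(r)}$. Apply the
triangle inequality to $G_T=p_0+\dots+p_{T-1}$.
\end{proof}

Let $\F_k=\sigma(S(0),\dots,S(k))$. Fix $h\ge1$ and put
$X_k=\|l_k\wedge h\|_q^q$. This process is non-decreasing and starts from $0$.
It is also predictable: $X_{k+1}$ is $\F_k$-measurable, because $l_{k+1}$ counts
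only the visits up to time $k$.

\begin{lemma}\label{lem-step}
Let $D=q2^{q-1}K$. For $k\ge0$, $T\ge1$ and $1<r\le q$,
\[
E[X_{k+T}-X_k\mid\F_k]\le m(T)+D\,h^{q/r-1}X_k^{1-1/r}\,\|G_T\|_r.
\]
\end{lemma}

\begin{proof}
For $u,v\in\{0\}\cup[1,\infty)$ we have
\begin{equation}\label{elementary}
(u+v)^q-u^q\le v^q+q2^{q-1}u^{q-1}v^q.
\end{equation}
This is clear if $uv=0$. Otherwise $u+v\le2uv$, and the left side is at most
$qv(u+v)^{q-1}\le qv(2uv)^{q-1}$.

Take $u(z)=l_k(z)\wedge h$ and $v(z)=l_{k+T}(z)-l_k(z)$, so that
$l_{k+T}\wedge h\le u+v$. Given $\F_k$, the function $u$ is known, and $v$ is a
copy of $l_T$ translated by $S(k)$. Sum \eqref{elementary} over $z$ and use
\eqref{mean-1} to get
\[
E[X_{k+T}-X_k\mid\F_k]\le m(T)+D\sum_zu(z)^{q-1}G_T(z-S(k)).
\]
Since $u\le h$ and $r\le q$, we have $u^{q-1}\le h^{q/r-1}(u^q)^{1-1/r}$.
H\"older's inequality with exponents $\frac r{r-1}$ and $r$ ends the proof.
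\end{proof}

\subsection{Proof of Proposition~\ref{prop-key}}

Set $M=m(n)+\xi n$ and $B=1+K/\xi_0$. By \eqref{mean-1},
\begin{equation}\label{def-B}
M\le(K+\xi)n\le B\xi n.
\end{equation}
Consider $Y_k=X_k\wedge M$. If $X_k\ge M$, then $Y_{k+T}-Y_k=0$. If $X_k<M$,
then $Y_{k+T}-Y_k\le X_{k+T}-X_k$. Hence Lemma~\ref{lem-step} gives, for every
$k\ge0$,
\[
E[Y_{k+T}-Y_k\mid\F_k]\le\mu,\qquad\text{where}\quad
\mu=m(T)+D\,h^{q/r-1}M^{1-1/r}\|G_T\|_r.
\]
Let $N=\lceil n/T\rceil\le2n/T$. By \eqref{mean-2}, \eqref{key-hyp} and
\eqref{def-B},
\[
N\mu\le m(n)+c_0Kn+2Dc_0\,M^{1-1/r}(\xi n)^{1/r}
\le m(n)+c_0(1+2D)B\xi n.
\]
Choose $c_0$ so small that $c_0(1+2D)B\le\frac12$. Then
\[
N\mu\le M-\frac{\xi n}2\le\frac Ms,\qquad\text{with}\quad s=\frac{2B}{2B-1}>1.
\]
The process $Y$ is bounded, non-decreasing and predictable, and $Y_0=0$. As
$NT\ge n$, Lemma~\ref{lem-energy} of the Appendix yields
\[
P(X_n\ge M)\le P(Y_{NT}\ge sN\mu)\le e^{-(s-1-\log s)N}.
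\]
It remains to require also that $c_0\le s-1-\log s$.\qed

\section{The sub-critical regime}\label{sec-sub}

Here $1<q<q_c(d)$, so that $\alpha=\alpha(q)\in(0,1)$. We prove
Theorem~\ref{theo-sub}. The length $\rho=(n\xi^{-1/(q-1)})^{1/d}$ satisfies
\[
n\rho^{-2}=\xi^{\frac2{d(q-1)}}n^{1-\frac2d}\qquad\text{and}\qquad
n\rho^{-2\alpha}=(\xi n)^{1/q}.
\]
When $\Ev_n(\xi)$ is not empty we have $\xi\le n^{q-1}$, that is $\rho\ge1$.

\subsection{The upper bound in \eqref{sub-main}}

Take $r=q$, $h=n$ and $T=\lceil L\rho^2\rceil$, with $L\ge1$. By \eqref{green},
$\|G_T\|_q\le CT^{1-\alpha}$ with $C=C_d/(1-\alpha)$. Therefore
\[
\frac nT\|G_T\|_q\le CnT^{-\alpha}\le CL^{-\alpha}(\xi n)^{1/q}.
\]
Fix $L$ so that $CL^{-\alpha}\le c_0$. We have $T\le2L\rho^2=O(n^{2/d})$
uniformly in $\xi\ge\xi_0$, so $T\le c_0n$ for $n\ge n_0$.
Proposition~\ref{prop-key} now gives
$P(\Ev_n(\xi))\le\exp(-\frac{c_0}{2L}n\rho^{-2})$.

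\subsection{The contribution of $\{z:\ l_n(z)>A\}$}

Fix $\xi>0$ and $p\in(q,q_c(d))$, and let $K_p=E[l_\infty(0)^p]$. On the event
in \eqref{sub-shape}, $\|l_n\|_p^p\ge A^{p-q}\xi n$. By \eqref{mean-1} with
exponent $p$, this exceeds $E[\|l_n\|_p^p]$ by at least $\xi_An$, where
$\xi_A=A^{p-q}\xi-K_p$. Once $\xi_A\ge1$, we apply the upper bound just proved,
with exponent $p$ and $\xi_0=1$. The inner limit in \eqref{sub-shape} is then at
most $-c\,\xi_A^{2/(d(p-1))}$, with $c=c(p,d)>0$. This tends to $-\infty$ as
$A\to\infty$.

\subsection{The lower bound in \eqref{sub-main}}

Let $\theta=\frac12B^{-1/(d(q-1))}$, and suppose first that $\theta\rho\ge2$.
Put $R=\lfloor\theta\rho\rfloor$ and $Q=(-R,R)^d\cap\Z^d$, so that
$|Q|\le n(B\xi)^{-1/(q-1)}$. Let $\tau$ be the exit time from $Q$. On
$\{\tau>n\}$, H\"older's inequality gives
$\|l_n\|_q^q\ge n^q|Q|^{1-q}\ge B\xi n$, and $\Ev_n(\xi)$ occurs by
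\eqref{def-B}.

The function $\phi(z)=\prod_{i=1}^d\cos\frac{\pi z_i}{2R}$ vanishes on the outer
boundary of $Q$, and $\phi\le1=\phi(0)$. Its average over the neighbours of $z$
is $\phi(z)\cos\frac\pi{2R}$. Hence
\[
P(\tau>n)\ge E\big[\phi(S(n))\ind_{\{\tau>n\}}\big]
=\Big(\cos\frac\pi{2R}\Big)^n\ge\exp\Big(-\frac{\pi^2n}{\theta^2\rho^2}\Big).
\]
We used $R\ge\max(2,\theta\rho/2)$, and $\cos x\ge e^{-x^2}$ on $[0,\pi/4]$.

If $\theta\rho<2$, then $n\le4\theta^{-2}n\rho^{-2}$. It suffices in this case
to note that $P(\Ev_n(\xi))\ge(2d)^{-n}$, since $\Ev_n(\xi)$ is non-empty and
depends only on the first $n$ steps. Theorem~\ref{theo-sub} is proved.\qed

\section{The super-critical regime}\label{sec-super}

Here $q>q_c(d)$, and we prove Theorem~\ref{theo-super}. Both of its upper
estimates are cases of the next lemma.

\begin{lemma}\label{lem-super}
Let $q_c(d)<r\le q$ and $\xi_0>0$. There are positive $c$ and $\sigma_0$,
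depending only on $q,r,d,\xi_0$, such that if $h\ge1$, $\xi\ge\xi_0$ and
$\sigma:=h^{1-q/r}(\xi n)^{1/r}\ge\sigma_0$, then
\[
P\big(\|l_n\wedge h\|_q^q\ge m(n)+\xi n\big)\le e^{-c\sigma}.
\]
\end{lemma}

\begin{proof}
We may assume that the event is not empty. Since
$\|l_n\wedge h\|_q^q\le h^{q-r}\|l_n\|_r^r\le h^{q-r}n^r$, we then have
$\sigma\le n$. As $\alpha(r)>1$, \eqref{green} provides $L\ge1$ such that
$\|G_T\|_r\le c_0L$ for all $T$. Take $T=\lceil Ln/\sigma\rceil\le2Ln/\sigma$.
The second condition in \eqref{key-hyp} holds, and so does the first if
$\sigma\ge\sigma_0:=2L/c_0$. Proposition~\ref{prop-key} gives the result with
$c=c_0/(2L)$.
\end{proof}

The choice $r=q$, $h=n$ gives the upper bound in \eqref{super-main}, for
$n\ge\sigma_0^q/\xi_0$.

\subsection{The contribution of $\{z:\ l_n(z)<\epsilon n^{1/q}\}$}

Fix $r\in(q_c(d),q)$, and take $\xi_0=\xi$ and $h=\epsilon n^{1/q}$. The sum in
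\eqref{super-shape} is at most $\|l_n\wedge h\|_q^q$, and
$\sigma=\epsilon^{1-q/r}\xi^{1/r}n^{1/q}$. Lemma~\ref{lem-super} applies for
large $n$, so the inner limit in \eqref{super-shape} is at most
$-c\,\xi^{1/r}\epsilon^{1-q/r}$, with $c$ independent of $\epsilon$. As $r<q$,
this tends to $-\infty$ when $\epsilon\to0$.

\subsection{The lower bound in \eqref{super-main}}

Let $j=\lfloor(B\xi n)^{1/q}\rfloor$. Suppose that $2j<n$. With probability
$(2d)^{-j}$ the walk is at the origin at times $0,2,\dots,2j$. Then
$l_n(0)^q\ge(j+1)^q\ge B\xi n$, and $\Ev_n(\xi)$ occurs by \eqref{def-B}. If
instead $2j\ge n$, the non-empty event $\Ev_n(\xi)$ has probability at least
$(2d)^{-n}$. In both cases $P(\Ev_n(\xi))\ge(2d)^{-2j}$, and
Theorem~\ref{theo-super} is proved.\qed

\begin{remark}
Let $q\ge q_c(d)$ and $r=q_c(d)$. For $T\le n$, \eqref{green} gives
$\|G_T\|_r\le C_d\log(en)$, so the proof of Lemma~\ref{lem-super} applies with
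$L=C_d\log(en)/c_0$. Take $h=n^b$ and $\xi n=n^a/2$, where $a>1$, $b>0$ and
$\zeta:=b+(a-qb)/q_c(d)>0$. For large $n$ we obtain
\[
P\Big(\sum_z\ind_{\{l_n(z)<n^b\}}l_n(z)^q\ge n^a\Big)
\le\exp\Big(-c\,\frac{n^\zeta}{\log n}\Big).
\]
This is the estimate of Lemma~1.4 of \cite{A10}, with a logarithm in place of
the loss $n^\epsilon$.
\end{remark}

\section{Appendix}\label{sec-append}

The exponential moment bound \eqref{energy} below is known as Khas'minskii's
lemma~\cite{Kh} for additive functionals of a Markov process. For predictable
increasing processes it is a form of the energy inequality of Meyer and Garsia
(see \cite{G,Ki}). We apply it on consecutive blocks.

\begin{lemma}\label{lem-energy}
Let $\{Y_k,\ k\ge0\}$ be a bounded non-decreasing process such that $Y_0=0$ and
each $Y_{k+1}$ is $\F_k$-measurable. Suppose that for an integer $T\ge1$ and a
constant $\mu>0$,
\[
E[Y_{k+T}-Y_k\mid\F_k]\le\mu\qquad\text{for all }k\ge0.
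\]
Then $P(Y_{NT}\ge sN\mu)\le e^{-(s-1-\log s)N}$ for all $s>1$ and all integers
$N\ge1$.
\end{lemma}

\begin{proof}
Let $\lambda=(1-1/s)/\mu$ and fix an integer $t\ge T$. Since $Y$ is bounded,
\[
\Gamma=\max_{t-T\le k<t}
\big\|E[e^{\lambda(Y_t-Y_k)}\mid\F_k]\big\|_{L^\infty(P)}
\]
is finite. For $t-T\le k<t$, telescoping and the inequality
$e^x-e^y\le(x-y)e^x$ give
\[
e^{\lambda(Y_t-Y_k)}\le1+\lambda\sum_{j=k}^{t-1}(Y_{j+1}-Y_j)\,
e^{\lambda(Y_t-Y_j)}.
\]
The factor $Y_{j+1}-Y_j$ is non-negative and $\F_j$-measurable. Conditioning the
$j$-th term first on $\F_j$, and using $t\le k+T$, we find
\[
E[e^{\lambda(Y_t-Y_k)}\mid\F_k]
\le1+\lambda\Gamma\,E[Y_t-Y_k\mid\F_k]\le1+\lambda\mu\Gamma.
\]
Thus $\Gamma\le1+\lambda\mu\Gamma$, and in particular
\begin{equation}\label{energy}
E[e^{\lambda(Y_t-Y_{t-T})}\mid\F_{t-T}]\le\frac1{1-\lambda\mu}=s.
\end{equation}
Using \eqref{energy} successively for $t=NT,(N-1)T,\dots,T$, we get
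$E[e^{\lambda Y_{NT}}]\le s^N$. Since $\lambda sN\mu=(s-1)N$, Markov's
inequality gives $P(Y_{NT}\ge sN\mu)\le s^Ne^{-(s-1)N}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A08} A.~Asselah. Large deviations estimates for self-intersection local
times for simple random walk in $\Z^3$. {\it Probab. Theory Related Fields} 141
(2008). arXiv:math/0602074.

\bibitem{A09} A.~Asselah. Large deviation principle for self-intersection local
times for random walk in $\Z^d$ with $d\ge5$. {\it ALEA} 6 (2009), 281--322.

\bibitem{A10} A.~Asselah. Shape transition under excess self-intersections for
transient random walk. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} 46
(2010), 250--278. arXiv:0804.2616.

\bibitem{AC} A.~Asselah and F.~Castell. Self-intersection times for random walk,
and random walk in random scenery in dimensions $d>4$. arXiv:math/0509721.

\bibitem{AS17} A.~Asselah and B.~Schapira. Moderate deviations for the range of
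a transient random walk: path concentration. {\it Ann. Sci. \'Ec. Norm.
Sup\'er.} 50 (2017). arXiv:1601.03957.

\bibitem{AS19} A.~Asselah and B.~Schapira. Moderate deviations for the range of
a transient random walk. II. arXiv:1909.01925.

\bibitem{BK} M.~Becker and W.~K\"onig. Moments and distribution of the local
times of a transient random walk on $\Z^d$. {\it J. Theoret. Probab.} 22 (2009).
arXiv:0708.4408.

\bibitem{C} F.~Castell. Large deviations for intersection local times in
critical dimension. {\it Ann. Probab.} 38 (2010). arXiv:0812.1639.

\bibitem{CLM} F.~Castell, C.~Laurent and C.~M\'elot. Exponential moments of
self-intersection local times of stable random walks in subcritical dimensions.
arXiv:1205.4917.

\bibitem{Chen} X.~Chen. {\it Random Walk Intersections: Large Deviations and
Related Topics.} American Mathematical Society, 2010.

\bibitem{G} A.~M.~Garsia. {\it Martingale Inequalities: Seminar Notes on Recent
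Progress.} Benjamin, 1973.

\bibitem{Kh} R.~Z.~Khas'minskii. On positive solutions of the equation
$\mathfrak Au+Vu=0$. {\it Theory Probab. Appl.} 4 (1959), 309--318.

\bibitem{Ki} M.~Kikuchi. A note on the energy inequalities for increasing
processes. {\it S\'eminaire de Probabilit\'es} 26 (1992), 533--539.

\bibitem{K} W.~K\"onig. Upper tails of self-intersection local times of random
walks: survey of proof techniques. arXiv:1011.3125.

\bibitem{L10} C.~Laurent. Large deviations for self-intersection local times of
stable random walks. {\it Stochastic Process. Appl.} 120 (2010).
arXiv:1003.6060.

\bibitem{L12} C.~Laurent. Large deviations for self-intersection local times in
subcritical dimensions. {\it Electron. J. Probab.} 17 (2012). arXiv:1011.6486.

\bibitem{Lawler} G.~F.~Lawler. {\it Intersections of Random Walks.}
Birkh\"auser, 1991.

\end{thebibliography}

\end{document}
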